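# Slow Transport with Finite Loading and Bulk Reactions in Mixed Ionic Conductors: the Nonlinear Response to All Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a mixed ionic electronic conductor, such as La$_2$CuO$_{4+\delta}$, whose composition is changed by a finite amount by weak prescribed surface fluxes. Saslow's theory of this process is linear and one-dimensional, and requires the composition to stay near its initial value. We treat the nonlinear transport and Poisson equations in up to three dimensions. We allow any number of species and reactions, full Onsager and thermodynamic matrices, and nonlinear double layers. Let $\eta$ be the ratio of the diffusion time to the loading time. For small $\eta$, within a single-phase range of compositions, we prove that the solution exists throughout the process. We also prove that $m$ steps of a static iteration give it with maximum error $C\eta[(Cm\eta)^m+e^{-\gamma t}]$. The constants do not depend on the Debye length, on how fast the reactions are, or on the duration of the process. Saslow's solution, evaluated at the instantaneous composition, is the first-order term. For constant fluxes, once the transient has decayed, the present composition and fluxes determine the state up to an error $e^{-c/\eta}$.

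## I. Introduction

Oxygen is loaded into La$_2$CuO$_{4+\delta}$ in order to change its properties. The carrier densities, conductivities, screening length and reaction rates therefore differ at the beginning and end of an experiment, however weak the fluxes. A weak flux keeps the sample near *some* equilibrium state, but that state moves a finite distance. Slow loading of a mixed ionic electronic conductor (MIEC) is thus a nonlinear problem.

### A. Small Loading and Finite Loading

*Small loading with reactions* was treated by Saslow [1], following his work on the lead-acid cell [2]. He took a uniform rod containing atoms, ions and holes, with one reaction and diagonal coefficients, and linearized about a fixed equilibrium. The response consists of a parabolic bulk profile, screening modes, and diffusion-reaction modes. The accumulated change in each density must be small. Neither the approach to this solution nor its error is estimated. The equivalent-circuit theory of MIECs [3] also describes small signals.

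*Finite loading* has been treated by formal expansion. Sulzer *et al.* [4] obtained the first-order quasi-static response of an electroneutral lead-acid cell and tested it numerically. Bertini *et al.* [5] found the first finite-time correction for a single diffusing density.

*Rigorous nonlinear results* include relaxation to a fixed equilibrium, with reactions [6] and recently with interspecies drag [7]. The limits of small Debye length [8] and of fast reaction [9] have been studied separately. For analytic slow-fast systems, exponentially accurate approximations go back to Neishtadt and MacKay [10].

Here we treat *finite loading with reactions and space charge, to all orders and with an error bound*. To our knowledge no such bound has been given, even at first order.

### B. Thin Layers at the Interface

The Debye length $l$ and the diffusion-reaction lengths $L$ can be far smaller than the sample size $\mathcal L$, and can occur in any order. A bound whose constants grew with $\mathcal L/l$ or $\mathcal L/L$ would say little about a macroscopic sample. The main task is to avoid such growth.

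We use the electrochemical potentials as unknowns, as in Ref. [6], and never differentiate a density in space. The approximations come from an iteration of the type used by Fraser [11], estimated by the method of Ref. [10]. The new ingredients are a stability estimate and an elliptic estimate that are uniform in all the small lengths.

### C. Outline of Paper

Section II gives the equations, the assumptions and the result. Section III bounds the static screening and diffusion-reaction responses. Section IV treats loading and completes the proof. Section V gives explicit formulas and their use in experiment. Section VI concludes.

## II. Irreversible Thermodynamics

### A. General Considerations

The isothermal sample is a bounded, connected, smooth region $\Omega$ of dimension $d\le3$. We measure lengths in $\mathcal L$, times in a diffusion time, and energies in $k_BT$.

There are $N$ species. Their densities $n$, chemical potentials $\mu$, electrochemical potentials $u$ and charges $q\ne0$ are vectors in $\mathbb R^N$. With $P(x,\mu)$ the pressure and $\phi$ the electrical potential,
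$$n=\frac{\partial P}{\partial\mu},\qquad \chi=\frac{\partial^2P}{\partial\mu^2},\qquad u=\mu+q\phi. \tag{1}$$
Poisson's equation, with time-independent bulk and surface charges $\rho_f$ and $\sigma_f$, is
$$-\nabla\cdot(\varepsilon\nabla\phi)=q\cdot n+\rho_f,\qquad \varepsilon\,\partial_\perp\phi=\sigma_f\ \text{ on }\partial\Omega. \tag{2}$$
Here $\partial_\perp$ is the outward normal derivative. The permittivity $\varepsilon(x)\sim(l/\mathcal L)^2$ lies between two positive numbers, neither of which will enter our estimates.

Reaction $b$ has stoichiometric vector $\nu_b$, with $q\cdot\nu_b=0$, and rate constant $k_b>0$. The transport equations are
$$\partial_tn+\nabla\cdot j=\sum_b\nu_br_b,\qquad j=-\alpha(x,\mu)\nabla u,\qquad r_b=-k_b\,g_b(x,\mu)\,\nu_b\cdot u. \tag{3}$$
This rate law is not a linearization. Mass action, $r=k(e^{\nu^-\cdot\mu}-e^{\nu^+\cdot\mu})$ with $\nu=\nu^+-\nu^-$, is the case $g=\int_0^1e^{(\nu^-+s\nu)\cdot\mu}ds$.

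The inward surface fluxes $G(x,t)$ are prescribed and bring in no net charge:
$$\alpha\,\partial_\perp u=G,\qquad \oint q\cdot G=0. \tag{4}$$
We fix the zero of $\phi$ by $\int q\cdot u=0$. Section III.A shows that (2) determines $\phi$ from $u$, so we may write $\mu[u]$ and $n[u]$.

Collect the thermodynamic forces and kinetic coefficients into
$$Bu=\big(\nabla u,\ (\sqrt{k_b}\,\nu_b\cdot u)_b\big),\qquad M=\mathrm{diag}\big(\alpha,(g_b)_b\big).$$
Let $\langle\cdot,\cdot\rangle$ denote the integral of a scalar product over $\Omega$, or the action of a functional. Put $\langle G,v\rangle=\oint G\cdot v$. The weak form of (3) and (4) is
$$\partial_tn[u]+A(u)=G,\qquad \langle A(u),v\rangle=\langle M(x,\mu[u])Bu,Bv\rangle. \tag{5}$$

Let $Z$ be the space of vectors orthogonal to all the $\nu_b$. Let $Z_0$ be its subspace orthogonal to $q$, and $\mathcal P$ the orthogonal projection on $Z_0$. In equilibrium $u$ is a constant in $Z_0$. The conserved *contents* of the sample, such as its total oxygen, are $Q(u)=\mathcal P\int n[u]$. By (5) they equal the known function
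$$Q_*(t)=Q_*(0)+\mathcal P\int_0^t\!\oint G. \tag{6}$$

### B. Specific Considerations

The process occupies $0\le t<T$, with $1<T\le\infty$. We make five assumptions, in which $c_0>0$ is fixed.

**(A1) Single phase.** There is a bounded open convex set $\mathcal O\subset\mathbb R^N$ on which $P,\alpha,g_b$ are real, with $\chi\ge c_0$, $\alpha=\alpha^T\ge c_0$ and $g_b\ge c_0$. These functions are measurable in $x$. They are holomorphic in $\mu$, and bounded by $1/c_0$, within complex distance $c_0$ of $\mathcal O$.

**(A2) No frozen reactions.** For $v\perp Z$, $\sum_bk_b(\nu_b\cdot v)^2\ge c_0|v|^2$. There is no upper limit on the $k_b$ or on their ratios.

**(A3) Loading within that phase.** There is a continuous path of equilibria $u^0(t)\in Z_0$ with contents $Q_*(t)$. Their chemical potentials $\mu^0(x,t)$ lie in $\mathcal O$, at least $c_0$ from its boundary. A superscript $0$ refers to these equilibria.

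**(A4) Local layering, needed only for $d=3$.** The closure of $\Omega$ is covered by finitely many fixed smooth coordinate patches, whose Jacobian matrices are within $\theta$ of orthogonal matrices. In patches meeting the surface, the sample is $x_1>0$. In each patch and at each time, $M^0$ is within $\theta$ of a matrix that has the same form and bounds and depends on $x_1$ alone. The number $\theta>0$ is fixed in Sec. III.B, where we verify (A4) for a homogeneous material with nonlinear double layers.

**(A5) Weak, slow fluxes.** $G$ is smooth in $t$ with values in $L^\infty(\partial\Omega)$. It satisfies $G(0)=0$ and $\|G\|_\infty+\|\partial_tG\|_\infty\le\eta$. Its restriction to $t\ge1$ continues holomorphically to each disc $|t-t_0|<1/\eta$, $1\le t_0<T$, with $\|G\|_\infty\le\eta$ there.

The main example of (A5) is a flux switched on during $0<t<1$ and then held constant. The composition changes by order unity when $T\sim1/\eta$. Slow sinusoidal cycling with $T=\infty$ is also allowed.

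All constants $C,c,\gamma,\beta,\eta_0$ depend only on $\Omega$, $q$, $c_0$, the numbers of species and reactions, and the patches in (A4). *They do not depend on $\varepsilon$, the $k_b$, $T$, $\eta$ or the order $m$.* The value of $C$ may change from line to line.

We take $p=2$ for $d=1$ and $p=4$ for $d=3$. For $d=2$, a value $p\in(2,4]$ is fixed in Sec. III.B. Let $\|\cdot\|_r$ be the $L^r$ norm and $\bar v$ the mean of $v$. On functions with $q\cdot\bar v=0$, define spaces $X$ and $V$ by
$$\|v\|_X=\|Bv\|_p+|\bar v|,\qquad \|v\|_V=\|Bv\|_2+|\bar v|.$$
With $1/p+1/p^*=1/2$, Sobolev's inequalities give
$$\|v\|_\infty\le C\|v\|_X,\qquad \|v\|_4+\|v\|_{p^*}\le C\|v\|_V. \tag{7}$$
Since $p>d$, bounded sets of $X$ are uniformly Hölder continuous. If $v_Z$ is the projection of $\bar v$ on $Z$, then Poincaré's inequality and (A2) give
$$\|v-v_Z\|_{W^{1,r}}\le C\|Bv\|_r\qquad(4/3\le r\le4). \tag{8}$$

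Let $Y$ be the space of functionals that vanish on the constant $q$, with norm dual to $\|Bv\|_{p'}+|\bar v|$, where $1/p+1/p'=1$. It contains all $L^2$ bulk sources and bounded surface fluxes of zero net charge. Let $Y_0$ be the subspace that vanishes on $Z$.

### C. Statement of the Result

Starting from $u^{(0)}=u^0$, define successive approximations for $t\ge1$ by the static problems
$$A(u^{(m)})=G-\partial_tn[u^{(m-1)}],\qquad Q(u^{(m)})=Q_*(t). \tag{9}$$

**Theorem.** *There are positive constants $\eta_0,\beta,\gamma,C$ such that (A1)–(A5), with $\eta\le\eta_0$, imply the following.*

*(a) Equation (5), with $u(0)=u^0(0)$, has a solution on $[0,T)$ with $\|u-u^0\|_X\le C\eta$ and $\partial_tu\in L^2_{\rm loc}([0,T);V)$. It is the only solution of this regularity with $\|u-u^0\|_X\le\beta$.*

*(b) For $1\le m\le1/(2C\eta)$ and $1\le t<T$, Eq. (9) has a unique solution within $\beta$ of $u^0$, and*
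$$\boxed{\ \|u(t)-u^{(m)}(t)\|_X\le C\eta\left[(Cm\eta)^m+e^{-\gamma t}\right].\ } \tag{10}$$
*The same bound holds for the errors in $u$, $\phi$ and $n$ in the maximum norm, and for those in $j$ and $r_b/\sqrt{k_b}$ in $L^p$.*

The largest allowed $m$ gives the error $C\eta(e^{-c/\eta}+e^{-\gamma t})$. The maximum norm includes the surface layers.

## III. Static Responses

### A. Screening Response

For given $\chi(x)$ and $v(x)$, let $\psi_v$ solve
$$-\nabla\cdot(\varepsilon\nabla\psi_v)+(q\cdot\chi q)\psi_v=q\cdot\chi v,\qquad \partial_\perp\psi_v=0. \tag{11}$$
Put $Sv=v-q\psi_v$. Multiply (11) by $|\psi_v|^{r-2}\psi_v$, integrate, and drop the non-negative term containing $\varepsilon$. For $r=\infty$ use the maximum principle. The result is
$$\|\psi_v\|_r+\|Sv\|_r\le C\|v\|_r\qquad(2\le r\le\infty). \tag{12}$$

Now set $u=u^0+v$ and $\phi=\phi^0+\psi$ in (2). This gives (11), with $\chi=\chi^0$, plus a source that is of second order in $v-q\psi$. By (12) with $r=\infty$, the contraction principle solves it on a complex $L^\infty$ ball of fixed radius.

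Hence $\phi[u]$, $\mu[u]$ and $n[u]$ are bounded holomorphic maps into $L^\infty$. By Cauchy's estimate their derivatives are uniformly bounded on a smaller ball. For real $u$, the solution with $\mu\in\mathcal O$ is unique, because $q\cdot n$ decreases strictly with $\phi$. The maps built at different times therefore agree where they overlap.

Differentiation gives $D\mu[u]v=Sv$, with $\chi$ evaluated at $\mu[u]$. The *capacitance operator* $\mathcal C(u)=Dn[u]=\chi S$ satisfies, by (11),
$$\langle\mathcal Cv,w\rangle=\int\big(Sv\cdot\chi Sw+\varepsilon\nabla\psi_v\cdot\nabla\psi_w\big). \tag{13}$$
It is symmetric and non-negative, and its null vectors are the constant multiples of $q$. For a constant $z\in Z_0$ we have $|Sz|\ge|z|$ pointwise, since $z\perp q$. Thus
$$\|\mathcal Cv\|_2^2\le C\langle\mathcal Cv,v\rangle,\qquad \langle\mathcal Cv,v\rangle\le C\|v\|_2^2,\qquad \langle\mathcal Cz,z\rangle\ge c|z|^2. \tag{14}$$

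On differentiating (13), the variations of $\psi_v$ and $\psi_w$ cancel by (11). This leaves $\langle D\mathcal C[a]v,w\rangle=\int P'''(Sa,Sv,Sw)$, which is symmetric in $a,v,w$. By (12) and (13),
$$|\langle D\mathcal C[a]v,w\rangle|\le C\langle\mathcal Ca,a\rangle^{1/2}\|v\|_4\|w\|_4. \tag{15}$$

Finally, for $v\in V$ we have $v_Z\in Z_0$ and $\langle\mathcal Cv_Z,v_Z\rangle=\langle\mathcal Cv,v_Z\rangle-\langle\mathcal C(v-v_Z),v_Z\rangle$. With (8) and (14) this gives
$$\|v\|_V\le C\Big(\|Bv\|_2+\Big|\mathcal P\!\int\mathcal Cv\Big|\Big). \tag{16}$$

### B. Diffusion and Reaction Response

We show that for $\ell\in Y_0$ the problem
$$\langle M^0Bw,Bv\rangle=\langle\ell,v\rangle\quad\text{for all }v \tag{17}$$
has a solution $w\in X$, unique up to $Z_0$, with
$$\|Bw\|_p\le C\|\ell\|_Y. \tag{18}$$

By (8) and the Hahn–Banach theorem, $\langle\ell,v\rangle=\langle F,Bv\rangle$ for some $F$ with $\|F\|_p\le C\|\ell\|_Y$. The Lax–Milgram theorem then gives a unique solution with $w_Z=0$, and $\|w\|_V\le C\|F\|_2$. This settles $d=1$. The rest of this subsection concerns $d=2,3$.

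#### 1. A layered medium

Let $M$ depend only on $x_1$. Gradient bounds for such media are known [12]. We need one that is uniform in several unrelated reaction lengths.

Rotate the species space using the singular value decomposition of the matrix with rows $\sqrt{k_b}\,\nu_b$. Then $|Bw|^2=|\nabla w|^2+|\kappa w|^2$, with $\kappa=\mathrm{diag}(\kappa_i)\ge0$. The source-free equation becomes
$$-\nabla\cdot(\alpha\nabla w)+\kappa\hat g\kappa w=0, \tag{19}$$
where $\hat g(x_1)$ is bounded, and $\hat g\ge c_0$ on the range of $\kappa$. A change of length scale changes $\kappa$ but none of these bounds.

Let $I_r$ be the cube $(-r,r)^d$, and $e(r)$ the mean of $|Bw|^2$ over it. We claim that a solution of (19) in $I_1$ satisfies
$$e(r)\le Ce(1)\qquad(0<r<1). \tag{20}$$
We may take $e(1)=1$ and $r\le1/4$. Suppose first that every component is either *slow*, $\kappa_i\le1$, or *fast*, $\kappa_i\ge1/r$. Write $w=w_s+w_f$ accordingly.

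(a) Testing (19) with $\zeta^2w$, for a cutoff $\zeta$, gives $\|\zeta Bw\|_2\le C\|w\nabla\zeta\|_2$. Difference quotients transverse to $x_1$ also solve (19). By repeated use of this inequality, $Bw$ and its transverse derivatives through third order are bounded in $L^2(I_{1/2})$.

(b) A function is bounded if it and its $x_1$-derivative have transverse derivatives through second order in $L^2$. By (a), this applies to the transverse gradient $\nabla'w$ and to $\kappa w_s$. It also applies to the slow normal fluxes $J_s=(\alpha\partial_1w)_s$, since
$$\partial_1J_s=-(\alpha\nabla'^2w)_s+(\kappa\hat g\kappa w)_s.$$
All three are therefore bounded by $C$ in $I_{1/2}$.

(c) We have $\partial_1w_s=\alpha_{ss}^{-1}(J_s-\alpha_{sf}\partial_1w_f)$ and $\alpha_{ff}-\alpha_{fs}\alpha_{ss}^{-1}\alpha_{sf}\ge c_0$. Hence, in $I_{1/2}$,
$$|Bw|\le C(1+|Bw_f|),\qquad MBw\cdot Bw_f\ge c|Bw_f|^2-C.$$
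Let $\omega=\zeta e^{-\tau|x|/r}$, where $\zeta$ is supported in $I_{1/2}$ and equals one on $I_{1/4}$. Testing (19) with $\omega^2w_f$ gives
$$\int\omega^2|Bw_f|^2\le C\int\omega^2+C\int|\nabla\omega|^2|w_f|^2.$$
Now $|w_f|\le r|Bw_f|$ and $|\nabla\omega|^2\le2\tau^2\omega^2/r^2+Ce^{-\tau/2r}$. For a small fixed $\tau$, the term in $\tau^2$ is absorbed on the left. The remaining terms are at most $Cr^d$. Since $\omega\ge c$ on $I_r$, this proves (20) in the present case.

(d) In general, the lengths $1/\kappa_i$ cut $(r,1)$ into at most $N+1$ intervals. After rescaling, the case just treated applies across each one. Multiplying the bounds proves (20).

Moving the center of the cube and letting $r\to0$, we see that $|Bw|$ is bounded on $I_{1/2}$ by $Ce(1)^{1/2}$.

#### 2. The finite sample

On $\mathbb R^d$, let $\mathcal R$ be the $L^2$ closure of the fields $Bv$ with $v$ smooth and compactly supported. Define $T_MF\in\mathcal R$ by requiring $MT_MF-F\perp\mathcal R$. Then $T_M$ is bounded on $L^2$. Locally $T_MF=Bw$, and for layered $M$ this $w$ solves (19) wherever $F=0$.

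We use the following case of a theorem of Shen [13]. Let $\mathcal T$ be sublinear and bounded on $L^2(\mathbb R^d)$, and let $a>1$. Suppose that, for every ball $\mathcal B$ and every bounded, compactly supported $F$ vanishing on $2a\mathcal B$, the supremum of $|\mathcal TF|$ on $\mathcal B$ is at most a constant times its root mean square on $a\mathcal B$. Then $\mathcal T$ is bounded on $L^4$, with a norm controlled by these constants.

By the preceding estimate, $\|T_M\|_{L^4\to L^4}\le C$ for layered $M$. For another matrix $\tilde M$,
$$T_{\tilde M}F=T_M\big(F+(M-\tilde M)T_{\tilde M}F\big). \tag{21}$$
The resulting series bounds $T_{\tilde M}$ on $L^p$ if $\|M-\tilde M\|_\infty\|T_M\|<1$ for both the $L^2$ and $L^p$ operator norms.

For $d=3$ this holds when $\|M-\tilde M\|_\infty\le C\theta$ and $\theta$ is small. This fixes $\theta$.

For $d=2$ we follow Meyers [14]. Let $\tilde M$ be any symmetric measurable matrix with eigenvalues in $[M_-,M_+]$, where $M_->0$, and take $M=M_+I$. Then $M_+T_M$ is an orthogonal projection. By interpolation between $L^2$ and $L^4$, its $L^p$ norm tends to one as $p\to2$, uniformly in $\kappa$. Since $\|M-\tilde M\|_\infty\le M_+-M_-$, the series converges for some $p>2$. This fixes $p$.

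Now return to (17). Let $\zeta$ belong to a partition of unity subordinate to the patches. For $d=2$, any fixed patches that flatten the boundary will do. Then
$$\langle M^0B(\zeta w),Bv\rangle=\langle\zeta F+M^0(w\nabla\zeta,0),Bv\rangle+\langle F-M^0Bw,(v\nabla\zeta,0)\rangle.$$
By (7), the first source has $L^p$ norm at most $C\|F\|_p$. The second term is an $L^2$ bulk source with the same bound. It vanishes on $Z$, as is seen by taking $v\in Z$.

Pass to patch coordinates, and reflect evenly in $x_1$ if the patch meets the surface. Outside the patch, extend the coefficient by the comparison matrix $M$. By (8) and Hahn–Banach on a ball containing the support, the bulk source equals $\langle F_1,Bv\rangle$ with $\|F_1\|_p\le C\|F\|_p$. Equation (21) now gives $\|B(\zeta w)\|_p\le C\|F\|_p$. Summing over the partition proves (18).

#### 3. Double layers in three dimensions

Let $P$, $M$ and $\rho_f$ have no explicit dependence on $x$, and let $\varepsilon\le1$ be constant. Take $\sigma_f=\sqrt\varepsilon\,\sigma(x)$, with $\sigma$ continuous. This scaling allows potential drops of order $k_BT/e$ across the double layer. We show that (A1) and (A3) imply (A4), with patches independent of $\varepsilon$, $k_b$ and $t$.

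Since $u^0\perp q$ and $\mathcal O$ is bounded, $u^0$ and $\phi^0$ are uniformly bounded. Take any sequence of such equilibria, and pairs of points $x,x'$ tending to a common limit $x_*$. If $x_*$ is on the surface, require $x$ and $x'$ to have equal depth. We claim that $\phi^0(x)-\phi^0(x')\to0$.

Along subsequences with $\varepsilon$ bounded below, this follows from elliptic Hölder estimates. If $\varepsilon\to0$, magnify by $\varepsilon^{-1/2}$ about $x$ and about $x'$. The same estimates give subsequences converging locally uniformly to two bounded solutions of
$$-\nabla^2\phi=q\cdot n(u^0-q\phi)+\rho_f.$$
Both are posed on $\mathbb R^3$, or both on the same half-space with $\partial_\perp\phi=\sigma(x_*)$. Their difference $f$ is bounded and obeys $\nabla^2f=a(x)f$ with $a\ge c_0|q|^2$, and $\partial_\perp f=0$ on any boundary. By the maximum principle $f=0$, which proves the claim.

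It follows that, on small enough fixed surface patches, $M^0$ is within $\theta$ of a function of depth. On small enough fixed balls covering the rest of the sample, it is within $\theta$ of a constant. This is (A4).

### C. The Nonlinear Static Problem

The map $u\mapsto(A(u),Q(u))\in Y_0\times Z_0$ is bounded and holomorphic on a complex $X$-ball of fixed radius about $u^0$. Because $Bu^0=0$, its derivative at $u^0$ consists of the left side of (17) and $\mathcal P\int\mathcal C^0w$. By (14), (16) and (18), this derivative has a uniformly bounded inverse.

The inverse function theorem gives a bounded holomorphic inverse $u=\Phi(\ell,Q)$ on a ball of fixed radius about $(0,Q_*)$. It also gives, on a fixed ball about $u^0$,
$$\|u-u'\|_X\le C\big(\|A(u)-A(u')\|_Y+|Q(u)-Q(u')|\big). \tag{22}$$
In particular $u^0(t)=\Phi(0,Q_*(t))$, so $|\partial_tu^0|+|\partial_t^2u^0|\le C\eta$.

We also have $\langle DA(u)y,y\rangle=\langle MBy,By\rangle+\langle(Sy\cdot\partial_\mu M)Bu,By\rangle$. The last term is at most $C\|Sy\|_{p^*}\|Bu\|_p\|By\|_2$ in magnitude. For real $u$ with $\|u-u^0\|_X\le\beta$, (7) and (12) therefore give
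$$\langle DA(u)y,y\rangle\ge c_0\|By\|_2^2-C\beta\|y\|_V^2. \tag{23}$$

## IV. Transport Response with Loading

We first show that $u^{(m)}$ nearly solves (5). We then show that an approximate solution stays near the true one.

### A. The Successive Approximations

Put $\ell_{-1}=0$ and
$$u^{(i)}=\Phi(\ell_{i-1},Q_*),\qquad \ell_i=G-\partial_tn[u^{(i)}].$$
Each $u^{(i)}$ has contents $Q_*$, so $\ell_i\in Y_0$ by (6). This is the iteration (9).

Fix $t_0\ge1$, and consider the complex disc about $t_0$ of radius $\varrho=c/\eta$. For small $c$, $Q_*(t)$ stays well inside the domain of $\Phi$ on this disc. The chain rule gives $\|\ell_0\|_Y\le C_1\eta$ there.

Reduce the radius by $\varrho/2m$ at each of $m$ steps. We have
$$\ell_i-\ell_{i-1}=-\partial_t\big(n[\Phi(\ell_{i-1},Q_*)]-n[\Phi(\ell_{i-2},Q_*)]\big).$$
The bracket is bounded by $C\|\ell_{i-1}-\ell_{i-2}\|_Y$, and Cauchy's estimate for its derivative costs a factor $2m/\varrho$. Hence, on the $i$th disc,
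$$\|\ell_i-\ell_{i-1}\|_Y\le C_1\eta\,(C_2m\eta)^i. \tag{24}$$
If $C_2m\eta\le1/2$, then $\|\ell_i\|_Y\le2C_1\eta$ at every step. For small $\eta$ the iteration thus remains in the domain of $\Phi$.

For $U=u^{(m)}$, the residual $f=G-\partial_tn[U]-A(U)$ equals $\ell_m-\ell_{m-1}$. Cauchy's estimate on the remaining disc, of radius $\varrho/2$, gives at real times
$$\|f\|_Y+\|f_t\|_Y\le C\eta(C_2m\eta)^m,\qquad \|U-u^0\|_X+\|U_t\|_X+\|U_{tt}\|_X\le C\eta. \tag{25}$$
Subscripts $t$ denote time derivatives.

### B. Stability

To obtain solutions that are smooth in time, we temporarily lump the storage. Divide $\Omega$ into finitely many cells, and let $\Pi$ average over each cell. Replace $n[u]$ by $\Pi n[\Pi u]$ in the first term of (5) and in $Q$, leaving $A$ unchanged.

The operator $\Pi$ is symmetric, preserves constants and integrals, and has norm one on every $L^r$. Therefore (14)–(16), (22) and the derivative bounds hold for the lumped problem, with constants independent of the cells. In this subsection $n$, $\mathcal C$ and $Q$ are the lumped quantities.

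Let $u$ be a solution with contents $Q_*$, and let $U$ be a comparison function with residual $f$. Both are smooth in time with values in $X$. Define
$$w=u-U,\qquad y=w_t,\qquad E=\langle\mathcal C(u)y,y\rangle,\qquad R=\|f\|_Y+\|f_t\|_Y+|Q(U)-Q_*|.$$
Suppose that $\|u-u^0\|_X$, $\|U-u^0\|_X$, $\|U_t\|_X$, $\|U_{tt}\|_X$ and $E^{1/2}$ are at most $\beta$. We show that, for a small fixed $\beta$,
$$\|w\|_X\le C(E^{1/2}+R), \tag{26}$$
$$\frac{dE}{dt}+2\gamma E+\gamma\|y\|_V^2\le CR^2. \tag{27}$$

(a) Subtracting the equations for $u$ and $U$ gives
$$\mathcal C(u)y+h+A(u)-A(U)=f,\qquad h=(\mathcal C(u)-\mathcal C(U))U_t. \tag{28}$$
Here $\|h\|_\infty\le C\beta\|w\|_X$, and $\|\mathcal Cy\|_2\le CE^{1/2}$ by (14). Inserting (28) in (22) and absorbing the term in $\beta$ proves (26).

(b) Testing (28) with constants in $Z_0$ removes $A$. Thus $|\mathcal P\int\mathcal Cy|\le C(\beta\|w\|_X+R)$. Combine this with (16), (26) and $E^{1/2}\le C\|y\|_V$. For small $\beta$,
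$$E^{1/2}+\|y\|_V+\|w\|_X\le C(\|By\|_2+R). \tag{29}$$

(c) Differentiate (28) in time and test with $y$. Since $\mathcal C$ is symmetric,
$$\tfrac12\frac{dE}{dt}+\langle DA(u)y,y\rangle=\langle f_t,y\rangle-\tfrac12\langle D\mathcal C(u)[u_t]y,y\rangle-\langle h_t,y\rangle-\langle(DA(u)-DA(U))U_t,y\rangle.$$
The first term on the right is at most $CR\|y\|_V$. The second is at most $C\beta\|y\|_V^2$, by (7) and (15), because $\langle\mathcal Cu_t,u_t\rangle^{1/2}\le E^{1/2}+C\beta$. For the third,
$$h_t=(\mathcal C(u)-\mathcal C(U))U_{tt}+D\mathcal C(u)[y]U_t+(D\mathcal C(u)-D\mathcal C(U))[U_t]U_t.$$
The outer two terms are at most $C\beta\|w\|_X$ in $L^\infty$. The middle one contributes $\langle D\mathcal C[U_t]y,y\rangle$, which is at most $C\beta\|y\|_V^2$ in magnitude. The fourth term is at most $C\beta\|w\|_X\|y\|_V$, since $D^2A$ is bounded.

With (23) and (29) these estimates give
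$$\tfrac12\frac{dE}{dt}+c_0\|By\|_2^2\le C\beta\big(\|By\|_2+R\big)^2+CR\big(\|By\|_2+R\big).$$
For small $\beta$ this implies $dE/dt+c_0\|By\|_2^2\le CR^2$. A last use of (29) proves (27).

### C. Matching to the True Solution

#### 1. Existence

Let $H$ be the finite-dimensional space of cellwise constant functions with $q\cdot\bar\xi=0$. Consider the map
$$(u,\xi)\mapsto(A(u)+\xi,\ \Pi u)$$
from $X\times H$ to $Y\times H$. By Sec. III.C, the kernel and cokernel of $DA:X\to Y$ both have the dimension of $Z_0$. The derivative of the map therefore has Fredholm index zero.

If $DA\,y+\xi=0$ and $\Pi y=0$, then $\langle DA\,y,y\rangle=0$ and $\bar y=0$. By (23), $y=0$, and then $\xi=0$. The map is thus locally invertible, and the solution $(u,\xi)$ of $A(u)+\xi=G$ is a smooth function of $G$ and $\Pi u$.

The lumped equation becomes $\mathcal C\,\partial_t(\Pi u)=\xi$. By (13), $\mathcal C$ is positive definite on $H$, so this is an ordinary differential equation. It has a smooth local solution starting from $u=u^0(0)$, $\xi=0$.

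Apply Sec. IV.B with $U=u^0$. Then $R\le C\eta$, and $w=E=0$ initially because $G(0)=0$. As long as the smallness conditions hold, (26) and (27) give
$$\|u-u^0\|_X+\langle\mathcal Cu_t,u_t\rangle^{1/2}\le C\eta,\qquad \int_0^t\|u_t\|_V^2\le C\eta^2t. \tag{30}$$
For small $\eta$, the bounds on $w$ and $E$ are strictly stronger than those conditions. By continuity the conditions never fail.

By (30), $\xi$ stays bounded in $H$. By (22), $u$ then has a limit point in $X$ at any finite end time before $T$, and the local construction applies there again. The lumped solution therefore exists on $[0,T)$.

Now let the cell diameters tend to zero. By (30), the solutions are bounded in $X$ and equicontinuous in time with values in $V$. A subsequence therefore converges uniformly in $x$ and locally uniformly in $t$. Along it, $Bu$ converges weakly, $M$ converges uniformly, and $\Pi n[\Pi u]$ converges in $L^2$. The limit solves (5) and has the properties stated in part (a).

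#### 2. The error

For $t\ge1$, apply Sec. IV.B to the lumped solutions with $U=u^{(m)}$. By (25) and (30), the smallness conditions hold and $E\le C\eta^2$. Integrating (27) from $t=1$ and using (26) gives
$$\|u(t)-u^{(m)}(t)\|_X\le C\Big(\eta e^{-\gamma t}+\sup_{[1,t]}R\Big).$$
As the cells shrink, $\Pi n[\Pi U]\to n[U]$ in $L^2$, together with two time derivatives, uniformly on $[1,t]$. Hence $R$ tends to the residual bounded in (25). Weak lower semicontinuity of the norm gives (10).

The bounds for $\phi$, $n$, $j$ and $r_b/\sqrt{k_b}$ follow because these are uniformly Lipschitz functions of $u\in X$ in the stated norms.

#### 3. Uniqueness

Let $u$ and $u'$ be two solutions of (5) in the stated class. Put
$$w=u-u',\qquad \bar{\mathcal C}=\int_0^1\mathcal C(u'+sw)\,ds,\qquad \bar E=\langle\bar{\mathcal C}w,w\rangle,$$
so that $n[u]-n[u']=\bar{\mathcal C}w$. The contents agree, so (16) applied to $\bar{\mathcal C}$ gives $\|w\|_V\le C\|Bw\|_2$.

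Test the difference of the equations with $w$. By (15), its symmetry, and (23),
$$\tfrac12\frac{d\bar E}{dt}+c\|w\|_V^2\le\tfrac12|\langle\bar{\mathcal C}_tw,w\rangle|\le C\big(\|u_t\|_V+\|u'_t\|_V\big)\bar E^{1/2}\|w\|_V.$$
Since $\bar E(0)=0$, the inequalities of Young and Gronwall give $w=0$. This completes the proof of the theorem.

## V. On Comparison to Experiment

### A. The First-Order Response

Expanding $\Phi$ to first order in (10), with $m=1$, gives
$$u=u^0+W+O(\eta^2+\eta e^{-\gamma t}). \tag{31}$$
Here $W$ solves (17) with $\ell=G-a$ and $\mathcal P\int\mathcal C^0W=0$, where $a=\partial_tn^0$ is the vector of loading rates. In a heterogeneous sample, or within a double layer, $a$ generally depends on position.

In a homogeneous sample with $\sigma_f=0$, $a$ is uniform. Put $\lambda_b=k_bg_b^0$ and $\Lambda=\sum_b\lambda_b\nu_b\nu_b^T$. Choose eigenvectors with $\Lambda e_s=L_s^{-2}\alpha e_s$ and $e_s\cdot\alpha e_{s'}=\delta_{ss'}$. For $W=\sum_sW_se_s$,
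$$-\nabla^2W_s+W_s/L_s^2=-e_s\cdot a,\qquad \partial_\perp W_s=e_s\cdot G.$$
There is one finite real length $L_s$ for each independent reaction. The other $e_s$ span $Z$.

For a rod $0<x<1$, with inward fluxes $G_0$ and $G_1$ at its ends, the reaction modes are
$$W_s=-L_s^2\,e_s\cdot a+L_s\,\frac{e_s\cdot G_0\cosh[(1-x)/L_s]+e_s\cdot G_1\cosh(x/L_s)}{\sinh(1/L_s)}. \tag{32}$$
For $e_s\in Z$,
$$W_s=\text{const}+\tfrac12\big[e_s\cdot G_0(1-x)^2+e_s\cdot G_1x^2\big]. \tag{33}$$
The potential follows from (11), which adds the screening mode, with $l^{-2}=q\cdot\chi q/\varepsilon$. Where the exponentials in (32) are negligible, $\partial_xW\in Z$. The first-order bulk fluxes then obey $\nu_b\cdot\alpha^{-1}j=0$ for every reaction.

For holes, ions and atoms in La$_2$CuO$_{4+\delta}$, $\nu=(2,1,-1)$. With diagonal $\alpha$ we obtain
$$\frac1{L^2}=\lambda\Big(\frac4{\alpha_h}+\frac1{\alpha_i}+\frac1{\alpha_a}\Big),\qquad \frac{j^a}{\alpha_a}=\frac{j^i}{\alpha_i}+\frac{2j^h}{\alpha_h}.$$
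These are the length and the flux relation of Ref. [1]. Equation (31) shows that they govern the whole loading process, provided the coefficients follow the composition.

This dependence can be large. For an ideal solution without fixed charge, $n_h=2n_i$ and $n_a\propto n_i^3$. Let $D_h,D_i,D_a$ be the diffusivities and $\Gamma$ the ionization rate per atom. Then
$$\frac{a_i}{a_i+a_a}=\frac{n_i}{n_i+3n_a},\qquad \frac1{L^2}=\Gamma\left[\frac1{D_a}+\frac{n_a}{n_i}\Big(\frac1{D_i}+\frac2{D_h}\Big)\right]. \tag{34}$$
As loading proceeds, a smaller fraction of the added oxygen ionizes, and the diffusion-reaction layer narrows.

The uniform part of (32) corresponds to the reaction rate $r=\nu\cdot\alpha^{-1}a/(\nu\cdot\alpha^{-1}\nu)$, which is independent of $\lambda$. Unless $r$ happens to vanish, $\nu\cdot W=-r/\lambda$ diverges as $\lambda\to0$. This is the reason for (A2). Loading must be slow compared with reaction as well as with diffusion.

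### B. Reversed Fluxes and "Turbulence"

Let $G$ be constant for $t\ge1$. The time derivative in (9) is then $\dot Q_*\cdot\partial_Q$, with $\dot Q_*$ linear in $G$. Hence each $u^{(m)}$ is a function of $Q$ and $G$ alone, holomorphic in $G$. This has two consequences.

(a) Let $u_+$ and $u_-$ be measured at the same composition under fluxes $G$ and $-G$, after the transients have decayed. Equation (10) with $m=2$ gives
$$\tfrac12(u_++u_-)=u^0+O(\eta^2),\qquad \tfrac12(u_+-u_-)=W+O(\eta^3). \tag{35}$$
One loading run and one unloading run thus yield the equilibrium potentials, and the profiles (32) and (33), at every composition traversed.

(b) At the largest $m$, the state is a smooth function of the present composition and fluxes, up to $C\eta(e^{-c/\eta}+e^{-\gamma t})$. Any memory of the starting composition, and any additional oscillation in time, is at most this large.

Reference [1] notes that the voltage "turbulence" reported near electrodes might be either spatial or temporal. Under (A1)–(A5), with a weak constant flux, sustained temporal turbulence is excluded to exponential accuracy, however thin the surface layers.

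## VI. Conclusions

We have extended the theory of slow loading from small to finite changes of composition, and from the linear response to all orders. It now covers general reaction networks, cross-couplings, nonlinear double layers and samples in up to three dimensions. The error bound (10) holds up to the surface, for processes of any duration. It requires neither local electroneutrality nor local chemical equilibrium, and it is unaffected by the ordering of the screening and reaction lengths.

The result has definite limits. The sample starts in equilibrium, and the fluxes are weak and prescribed. The constants have not been evaluated for a particular material. Three-dimensional heterogeneity must be locally layered. Finally, (A1) and (A3) exclude the exhaustion of a carrier and phase separation, so for La$_2$CuO$_{4+\delta}$ the theorem applies outside the miscibility gap.
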